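\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Domination and the Number of Gaps]{Zeros of the Off-Diagonal, Domination, and the Number of Spectral Gaps of Jacobi Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of spectral gaps of a dynamically defined Jacobi operator is governed by the zero set of its off-diagonal coefficient. Over a minimal translation of $\T^d$, $d\ge2$, or over the skew-shift, a change of sign of this coefficient leaves only finitely many gaps, unless the sign depends on a single frequency. The bound is independent of the diagonal coefficient and needs no smoothness, largeness or Diophantine condition. For explicit coefficients the spectrum is one interval. In the opposite direction, if the zero set meets each orbit at most once, we identify the possible gap labels and show that over any strictly ergodic base a generic diagonal opens all of them. Finally, for Schr\"odinger operators over any minimal base with the small boundary property, we show that Cantor spectrum is generic if and only if the labels are dense among the affine functions on the simplex of invariant measures.
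\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Main Results}

Throughout, $\Omega$ is an infinite compact metric space and $T:\Omega\to\Omega$ is a minimal homeomorphism. Given $a\in C(\Omega,\C)$ and $b\in C(\Omega,\R)$, consider on $\ell^2(\Z)$ the Jacobi operators
\[
(J_\omega u)(n)=\overline{a(T^{n-1}\omega)}\,u(n-1)+a(T^n\omega)\,u(n+1)+b(T^n\omega)\,u(n).
\]
Their spectrum $\Sigma=\Sigma_{a,b}$ does not depend on $\omega$. A \emph{gap} is a bounded component of $\R\setminus\Sigma$. We write
\[
Z=\{\omega\in\Omega:a(\omega)=0\}
\]
and call the operators \emph{singular} if $Z\ne\varnothing$. The Schr\"odinger case is $a\equiv1$.

Extending results of Johnson \cite{J} and Marx \cite{M}, Alkorn and Zhang \cite[Theorem 7]{AZ} proved that $E\notin\Sigma$ if and only if the cocycle
\[
B^E(\omega)=\begin{pmatrix}E-b(\omega)&-\overline{a(T^{-1}\omega)}\\ a(\omega)&0\end{pmatrix}
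\]
admits a dominated splitting. This means that there are continuous invariant line fields $E^u,E^s$, and an $n\ge1$, such that the $n$-th iterate stretches $E^u$ more than $E^s$ by a uniform factor. Singular operators are allowed.

The motivation for such theorems is the Cantor spectrum problem: are the gaps dense? We take up this question for general continuous coefficients. It turns out that singular operators can behave in the opposite way to nonsingular ones.

\subsection{Review of Cantor spectrum for nonsingular operators}

Let $\CM$ be the set of $T$-invariant probability measures. For $\mu\in\CM$, the integrated density of states is
\[
N_\mu(E)=\int\langle\delta_0,1_{(-\infty,E]}(J_\omega)\delta_0\rangle\,d\mu(\omega).
\]
The \emph{label} of a real $E\notin\Sigma$, or of the gap containing it, is the function $\mu\mapsto N_\mu(E)$. It is a number when $T$ is uniquely ergodic. Labels belong to the Schwartzman group of $T$. This is due to Johnson \cite{J}, and to Damanik, Fillman and Zhang \cite{DFZ} for Jacobi operators, singular ones included.

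Avila, Bochi and Damanik \cite{ABD1} proved that a generic continuous potential has Cantor spectrum over toral translations, the skew-shift and related systems. In \cite{ABD2} they showed that a generic potential opens every gap allowed by the Schwartzman group, if $T$ is strictly ergodic and has a nonperiodic finite-dimensional factor. Damanik and Li \cite{DL} extended this to nonsingular Jacobi operators. For analytic potentials with one frequency, Ge, Jitomirskaya and You \cite{GJY} recently proved that the spectrum is Cantor wherever the Lyapunov exponent is positive.

With more frequencies, or over the skew-shift, one expects intervals for regular potentials. This was established at large coupling and under arithmetic conditions by Goldstein, Schlag and Voda \cite{GSV} for translations, and by Kr\"uger \cite{Kr} for the skew-shift. Both proofs rest on multiscale analysis. By \cite{ABD1}, such intervals are destroyed by $C^0$-small perturbations.

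\subsection{The case with singular Jacobi operators}

For $\Omega=\T^d=\R^d/\Z^d$, let $\widetilde Z\subset\R^d$ be the lift of $Z$.

\begin{theorem}\label{t.torus}
Let $T\omega=\omega+\alpha$ be a minimal translation of $\T^d$, $d\ge2$. Let $V$ be the set of vectors in $\Z\alpha+\Z^d$ that are differences of two points of one connected subset of $\widetilde Z$.
\begin{enumerate}
\item If $V$ spans $\R^d$, there is $C=C(Z,\alpha)$ such that $\Sigma_{a,b}$ has at most $C$ gaps for every $b\in C(\T^d,\R)$.
\item If $V\cap\Z^d$ spans $\R^d$, then $\Sigma_{a,b}$ is connected for every $b\in C(\T^d,\R)$.
\item The hypothesis of \textup{(1)} holds if $a$ is real and, for each primitive $k\in\Z^d$, takes both signs on some level set of $\omega\mapsto k\cdot\omega\in\R/\Z$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.skew}
Let $T(x,y)=(x+\alpha,y+x)$ on $\T^2$, with $\alpha$ irrational.
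\begin{enumerate}
\item If $\widetilde Z$ contains a compact connected set not lying in a vertical line, there is $C=C(Z,\alpha)$ such that $\Sigma_{a,b}$ has at most $C$ gaps for every $b\in C(\T^2,\R)$.
\item If $Z$ contains a circle $\{y=y_0\}$, then $\Sigma_{a,b}$ is connected for every $b\in C(\T^2,\R)$.
\item The hypothesis of \textup{(1)} holds if $a$ is real and takes both signs on some circle $\{x=x_0\}$.
\end{enumerate}
\end{theorem}

For example, the spectrum is a single interval, for every continuous $b$ and every admissible $\alpha$, in each of the cases
\[
a=\cos2\pi\omega_1+\cos2\pi\omega_2\ \text{ over a translation of }\T^2,\qquad
a=1+e^{2\pi iy}\ \text{ over the skew-shift}.
\]
If in the second example we take $b=0$ and freeze $x$, we get the critical almost Mathieu operator in the chiral gauge \cite{JK}, whose spectrum is a Cantor set for irrational $x$. Letting the flux $x$ drift closes all the gaps. The intervals carry no absolutely continuous spectrum, since singular operators over a minimal base have none \cite{Do}.

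\subsection{Opening gaps and strategy of proofs}

Let $\Aff(\CM)$ be the closure, in the supremum norm, of the functions $\mu\mapsto\int f\,d\mu$ with $f\in C(\Omega,\R)$.

\begin{defi}
The \emph{label group} $\CL_Z\subset\Aff(\CM)$ consists of the functions $\mu\mapsto\int\psi\,d\mu$, where $\psi\in C(\Omega,\R)$ and
\[
\psi=\varphi\circ T-\varphi\pmod1\quad\text{for some }\varphi\in C(\Omega,\R/\Z)\text{ with }\varphi|_Z=0.
\]
\end{defi}

This is a countable group containing $\Z$, and $\CL_\varnothing$ is the Schwartzman group. We will see that every label lies in $\CL_Z$.

Recall that $T$ has the \emph{small boundary property} if $\Omega$ has a basis of open sets whose boundaries are null for all $\mu\in\CM$. This is automatic if $T$ is uniquely ergodic. It also holds if $\Omega$ is finite-dimensional or $T$ has finite entropy \cite{L1,L2}.

\begin{theorem}\label{t.open}
Assume that one of the following holds:
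\begin{itemize}
\item[(A)] $T$ is uniquely ergodic and $Z\cap T^nZ=\varnothing$ for all $n\ne0$;
\item[(B)] $T$ has the small boundary property and $Z=\varnothing$.
\end{itemize}
Then we have the following.
\begin{enumerate}
\item In case \textup{(A)}, for generic $b\in C(\Omega,\R)$, the set of labels of the gaps of $\Sigma_{a,b}$ is exactly $\CL_Z\cap(0,1)$.
\item If $\CL_Z$ is dense in $\Aff(\CM)$, then $\Sigma_{a,b}$ is a Cantor set for generic $b$.
\item If $\CL_Z$ is not dense in $\Aff(\CM)$, then $\Sigma_{a,b}\supset[-1,1]$ for a nonempty open set of $b$.
\end{enumerate}
\end{theorem}

Part (1) extends the generic results of \cite{ABD2,DL} to singular operators and removes the finite-dimensional factor. It also shows that the sign conditions in Theorems \ref{t.torus} and \ref{t.skew} cannot be dropped. Indeed, if $a$ is the cosine of the first coordinate, then (A) holds and $\CL_Z$ is dense, so the spectrum is Cantor for generic $b$.

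\begin{corollary}\label{c.dich}
Let $T$ be a minimal translation of $\T^d$, $d\ge2$, or the skew-shift. For a generic pair $(a,b)$ of real continuous functions, $\Sigma_{a,b}$ is a Cantor set if $a$ has no zero, and has finitely many gaps otherwise.
\end{corollary}

Parts (2) and (3) decide the generic Cantor problem for Schr\"odinger operators over all finite-dimensional minimal systems, with no ergodicity assumption. Here are two instances.

\begin{corollary}\label{c.schr}
Let $a\equiv1$. Over every minimal homeomorphism of a Cantor set, the spectrum is Cantor for generic $b$. Over Furstenberg's minimal, non-uniquely ergodic diffeomorphism of $\T^2$, the spectrum contains a fixed interval for a nonempty open set of $b$, although the Schwartzman group of each invariant measure is $\Z+\alpha\Z$, which is dense in $\R$.
\end{corollary}

The proofs use one object, the Pr\"ufer angle of $E^u$. Its degree determines the label. Domination keeps the angle away from the kernel direction on $Z$, so it cannot wind along a connected piece of $Z$. It also moves by a bounded amount in one step of the dynamics. If a connected piece of $Z$ meets an orbit twice, these two facts bound the degree. This gives Theorems \ref{t.torus} and \ref{t.skew}.

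For Theorem \ref{t.open} we construct the angle. Raising or lowering the energy makes it drift up or down, so a small potential can steer it. We prescribe the angle near $Z$ and along tall towers, and extend it to $\Omega$ by an envelope formula. A further small perturbation makes it attracting. Unlike \cite{ABD2}, we never conjugate the cocycle to rotations.

\begin{remark}
Some ingredients have relatives elsewhere. Singular Jacobi operators belong to orbit-breaking subalgebras of the crossed product, whose $K$-theory is known to depend on $Z$ \cite{DPS}. Density in $\Aff(\CM)$ is the condition for real rank zero of the crossed product in \cite{LP}. Lemma \ref{l.env} is a nonlinear form of McShane's extension formula. Detecting a gap by strict sub- and supersolutions is standard in the study of mode-locking; see \cite{Zh}.

We do not treat zero sets that satisfy neither the hypotheses of Theorems \ref{t.torus} and \ref{t.skew} nor (A). We also do not settle the conjectured absence of gaps for the skew-shift \emph{Schr\"odinger} operator with cosine potential, since our argument needs true zeros of $a$.
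\end{remark}

\section{From Domination to Gap Labels}\label{s.labels}

A diagonal unitary conjugation replaces $a$ by $|a|$ without changing $\Sigma$ or $N_\mu$. So we assume $a\ge0$, except where signs are discussed. Set
\[
a_\delta=\max(a,\delta),\qquad Z_\delta=\{a\le\delta\},\qquad S_nf=\sum_{j=0}^{n-1}f\circ T^j .
\]
By minimality, the support of $dN_\mu$ is $\Sigma$ for every $\mu\in\CM$. Hence distinct gaps have distinct values of $N_\mu$, and these values lie in $(0,1)$.

Identify $\R/\Z$ with $\R\cup\{\infty\}$ by $m=-\cot\pi\theta$. Thus $\theta=0$ is $m=\infty$, and $\theta=\frac12$ is $m=0$. For $t\in\R$ and $r>0$, let $F_{t,r}:\R\to\R$ be the lift of
\[
m\mapsto m'=t-r^2/m
\]
that maps $(-\frac12,\frac12)$ onto $(0,1)$. It is an increasing diffeomorphism commuting with integer translations. By continuity we define $F_{t,0}(\theta)$ for $\theta\notin\frac12+\Z$. The following properties are immediate.
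\begin{itemize}
\item[(F1)] $F$ is smooth in $(t,r,\theta)$ off the set $\{r=0,\ \theta\in\frac12+\Z\}$. Moreover $\lfloor F_{t,r}(\theta)\rfloor=\lfloor\theta+\frac12\rfloor$, so $-\frac12<F_{t,r}(\theta)-\theta<\frac32$.
\item[(F2)] $\partial_tF>0$ if $\theta\notin\frac12+\Z$. If $\theta\in\frac12+\Z$ and $r>0$, then $F$ and $\partial_\theta F$ do not depend on $t$.
\item[(F3)] $\displaystyle\partial_\theta F=\frac{r^2(1+m^2)}{m^2(1+m'^2)}=\frac{r^2(1+m^2)}{m^2+(tm-r^2)^2}\le\frac{1+t^2+r^4}{r^2}$.
\end{itemize}
Write $F_\omega=F_{E-b(T\omega),\,a(\omega)}$. Let $\nu_n(\omega,E)$ be the number of eigenvalues $\le E$ of the restriction of $J_\omega$ to $[1,n]$.

\begin{lemma}\label{l.count}
\begin{enumerate}
\item If $a(T^j\omega)>0$ for $0\le j<n$, then for all $\theta\in\R$,
\[
\big|F_{T^{n-1}\omega}\circ\cdots\circ F_\omega(\theta)-\theta-\nu_n(\omega,E)\big|\le2 .
\]
\item Suppose $\mu(Z)=0$ for all $\mu\in\CM$. Then $(\mu,E)\mapsto N_\mu(E)$ is continuous, and $\frac1n\int\nu_n(\cdot,E)\,d\mu\to N_\mu(E)$. Moreover, let $\psi\in C(\Omega,\R)$ and $\ell(\mu)=\int\psi\,d\mu$. For each $\zeta>0$, all large $n$ and all $\omega$,
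\[
\min_\mu\big(N_\mu(E)-\ell(\mu)\big)-\zeta\le\frac{\nu_n(\omega,E)-S_n\psi(\omega)}n\le\max_\mu\big(N_\mu(E)-\ell(\mu)\big)+\zeta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start from $\theta_0=0$, and let $\theta_j$, $m_j$ be the iterates. Then $m_j$ is the ratio of the characteristic polynomials of the restrictions to $[1,j]$ and $[1,j-1]$. By (F1) and Sturm's theorem,
\[
\lfloor\theta_n+\tfrac12\rfloor=\#\{1\le j\le n:0\le m_j<\infty\}=\nu_n(\omega,E).
\]
Changing $\theta_0$ changes the total displacement by less than $1$.

(2) For $\mu$-a.e.\ $\omega$, the function $a$ has no zero on the orbit, so the eigenspaces of $J_\omega$ have dimension at most $2$. Averaging the spectral projection onto $\{E\}$ over $n$ sites gives $dN_\mu(\{E\})\le2/n$ for every $n$. Thus $dN_\mu$ has no atoms. Comparing moments, we see that $dN_\mu$ is weakly continuous in $\mu$, and that it is the weak limit of the $\mu$-averaged eigenvalue distributions. This gives the first two claims.

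Suppose the last claim fails along $(\omega_i,n_i)$ with $n_i\to\infty$. Pass to a subsequence along which the empirical measures of these orbit segments converge to some $\mu\in\CM$. Comparing moments again, $\nu_{n_i}/n_i\to N_\mu(E)$. Also $S_{n_i}\psi/n_i\to\ell(\mu)$. This is a contradiction.
\end{proof}

The next lemma is where we use the theorem of Alkorn and Zhang.

\begin{lemma}\label{l.section}
Let $E\in\R\setminus\Sigma$. There is $\theta\in C(\Omega,\R/\Z)$ with
\[
\theta\ne\tfrac12\ \text{ on }Z,\qquad \theta(T\omega)=F_\omega(\theta(\omega))\pmod1 .
\]
The function $\psi_E(\omega)=F_\omega(\theta(\omega))-\theta(\omega)$ is continuous, takes values in $(-\frac12,\frac32)$, and satisfies
\[
N_\mu(E)=\int\psi_E\,d\mu\qquad(\mu\in\CM).
\]
In particular, the label of $E$ belongs to $\CL_Z$.
\end{lemma}

\begin{proof}
By \cite[Theorem 7]{AZ}, $B^E$ has a dominated splitting. The splitting is unique and $B^E$ is real, so $E^u$ is real. Domination implies that $B^E(\omega)$ does not annihilate $E^u(\omega)$. Let $(u_0,u_{-1})$ span $E^u(\omega)$, and put
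\[
m(\omega)=\frac{(E-b(\omega))u_0-a(T^{-1}\omega)u_{-1}}{u_0}.
\]
The image of $(u_0,u_{-1})$ under $B^E(\omega)$ is the nonzero vector whose entries are this numerator and $a(\omega)u_0$. So $m$ is a continuous map to $\R\cup\{\infty\}$, and $m\neq0$ on $Z$. Also $E^u(T\omega)$ is the line $[m(\omega):a(\omega)]$, whence
\[
m(T\omega)=E-b(T\omega)-a(\omega)^2/m(\omega).
\]
Let $\theta$ be the angle of $m$. The continuity and range of $\psi_E$ follow from (F1).

For small $\delta>0$, the function $1/m$ is bounded on $Z_\delta$. Define
\[
b_\delta\circ T=b\circ T-(a_\delta^2-a^2)/m .
\]
Then $b_\delta$ is continuous and $b_\delta\to b$ uniformly. The same $\theta$ is invariant for the nonsingular pair $(a_\delta,b_\delta)$, with the same displacement $\psi_E$ by (F1). By Lemma \ref{l.count}, the integrated density of states of this pair at $E$ equals $\int\psi_E\,d\mu$. Let $\delta\to0$. Since $E\notin\Sigma$, the spectral projections converge in norm, and the formula for $N_\mu(E)$ follows.

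Finally, $\theta|_Z$ has a continuous lift with values in $(-\frac12,\frac12)$. Extend it to $g\in C(\Omega,\R)$. The functions $\varphi=\theta-g$ and $\psi=\psi_E-g\circ T+g$ show that the label is in $\CL_Z$.
\end{proof}

\section{Recurrent Zero Sets Imply Finitely Many Gaps}\label{s.finite}

In this section $T$ is a minimal translation or the skew-shift. Both are uniquely ergodic, and we write $N=N_\mu$. For the skew-shift, $k\cdot\alpha$ stands for $k_1\alpha$.

\begin{lemma}\label{l.key}
Let $E\in\R\setminus\Sigma$. There is $k\in\Z^d$, with $k_2=0$ in the case of the skew-shift, such that:
\begin{enumerate}
\item $N(E)=k\cdot\alpha\pmod1$;
\item if $p,p'$ lie in one connected subset of $\widetilde Z$, and $p'=T^np$ on the torus, then
\begin{equation}\label{e.key}
|k\cdot(p'-p)|<1+\tfrac32|n| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write the section of Lemma \ref{l.section} as $\theta(\omega)=k\cdot\omega+g(\omega)$, with $k\in\Z^d$ and $g\in C(\T^d,\R)$. The map $\theta\circ T-\theta$ has the real lift $\psi_E$. For the skew-shift this forces $k_2=0$. In both cases
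\[
\psi_E=k\cdot\alpha+j+g\circ T-g
\]
for some integer $j$. Integration gives $N(E)=k\cdot\alpha+j$, which is (1). It follows that
\[
|g\circ T-g|=|\psi_E-N(E)|<\tfrac32 .
\]
The continuous real function $p\mapsto k\cdot p+g(p)$ avoids $\frac12+\Z$ on $\widetilde Z$. So its values at two points of a connected subset of $\widetilde Z$ differ by less than $1$. Since $|g(p')-g(p)|\le\frac32|n|$, we obtain \eqref{e.key}.
\end{proof}

Note that the bound \eqref{e.key} involves neither $b$, nor $E$, nor the size of $a$.

\subsection{Translations: proof of Theorem \ref{t.torus}}

Suppose $v_i=n_i\alpha+r_i\in V$, $1\le i\le d$, is a basis of $\R^d$, where $r_i\in\Z^d$. By \eqref{e.key}, the vector $k$ of any gap satisfies $|k\cdot v_i|<1+\frac32|n_i|$ for all $i$. Only finitely many $k$ do so, and $k$ determines the label. This proves (1).

If all $n_i=0$, then the integers $k\cdot v_i$ vanish. So $k=0$ and $N(E)\in\{0,1\}$, and there is no gap. This proves (2).

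For (3) we need a geometric lemma. We use that $\R^d$ and closed cubes are unicoherent: two closed connected subsets that cover the space have connected intersection \cite[\S57]{Ku}.

\begin{lemma}\label{l.sep}
Let $a\in C(\R^d,\R)$ with $a(p)>0>a(p')$. Then $a$ vanishes on a connected set $K$ separating $p$ from $p'$, such that either $K-K$ has nonempty interior or $K$ is a hyperplane.
\end{lemma}

\begin{proof}
Let $W$ be the component of $\{a>0\}$ containing $p$. Let $W'$ be the component of $\R^d\setminus\overline W$ containing $p'$, and put $K=\partial W'$. Then $K\subset\partial W$, so $a=0$ on $K$. The complement of $W'$ is connected, so $K$ is connected by unicoherence. Let $X=\R^d\setminus\overline{W'}\supset W$. Since $K\subset\overline X$, the set $W'$ is the interior of its closure.

The set of $v$ for which $K+v$ meets both $X$ and $W'$ is open. It is contained in $K-K$, because $K+v$ is connected. Assume it is empty. We show that $K$ is then a hyperplane. Let $v$ be so small that $p-v\in W$ and $p'-v\in W'$. There are two cases.

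If $K+v$ misses $W'$, then the connected set $W'$ meets $W'+v$ but not its boundary. Hence $W'-v\subset W'$.

If $K+v$ misses $X$, then $W$ misses the boundary of $W'+v$, and $p\notin W'+v$. So the open set $W'+v$ misses $W$, and therefore $\overline W$. It is connected and contains $p'$. Hence $W'+v\subset W'$.

Thus the closed semigroup
\[
P=\{v:W'+v\subset W'\}=\{v:\overline{W'}+v\subset\overline{W'}\}
\]
contains $v$ or $-v$ for all small $v$. So it contains at least one of any two opposite rays. The union $P_0$ of the rays in $P$ is a closed convex cone with $P_0\cup(-P_0)=\R^d$. It is proper because $W'\ne\R^d$. Therefore $P_0$ is a half-space, and so is $W'$.
\end{proof}

Now let $a$ be as in (3), and apply the lemma to its lift. If $K-K$ has interior, then $V$ spans, because $\Z\alpha+\Z^d$ is dense in $\R^d$.

Otherwise $K$ is a hyperplane. Its projection is not dense in $\T^d$, since $a\not\equiv0$. So $K$ is orthogonal to a primitive $k\in\Z^d$. By hypothesis, $a$ has opposite signs at two points of some hyperplane parallel to $K$. The lemma applied to these points gives a set $K'$. Either $K'-K'$ has interior, or $K'$ is a hyperplane not parallel to $K$. In the latter case $K\cup K'$ is connected and $K-K'=\R^d$. In both cases $V$ spans. \qed

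\subsection{The skew-shift: proof of Theorem \ref{t.skew}}

By Lemma \ref{l.key}, part (1) follows once we find one pair $p,p'$ as in \eqref{e.key} with different first coordinates. Let $K\subset\widetilde Z$ be compact and connected. Suppose it projects onto $[x_0,x_1]$, with $x_0<x_1$, and lies in $\{|y|\le H\}$. Let $\widetilde T$ be the affine lift of $T$.

Choose $n$ large and $r_1\in\Z$ so that $\xi=n\alpha+r_1\in(0,\frac12(x_1-x_0))$. For $r_2\in\Z$, the set
\[
K'=\widetilde T^nK+(r_1,r_2)
\]
projects onto $[x_0+\xi,x_1+\xi]$, and lies within vertical distance $H$ of a line of slope $n$. Let $I=[x_0+\xi,x_1]$. If $n|I|>4H+3$, we can choose $r_2$ so that $K'$ is below $-H-1$ over the left end of $I$, and above $H+1$ over the right end.

Then $K\cap K'\ne\varnothing$. Otherwise, small disjoint connected neighborhoods of $K$ and $K'$ would contain disjoint arcs crossing the strip $I\times\R$ with their endpoints in opposite orders, which is impossible. So there are $p,p'\in K$ with $p'=\widetilde T^np+(r_1,r_2)$. Their first coordinates differ by $\xi\ne0$. This proves (1).

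For (2), apply \eqref{e.key} with $p'-p=(1,0)$ and $n=0$ to get $k=0$.

For (3), take $p,p'$ on one vertical line with $a(p)>0>a(p')$. Carry out the first paragraph of the proof of Lemma \ref{l.sep} inside a closed square containing $p,p'$ in its interior. This gives a compact connected $K\subset\widetilde Z$ separating $p$ from $p'$ in the square. No subset of a vertical line that misses $p$ and $p'$ can do so. \qed

\section{Opening a Gap with a Prescribed Label}\label{s.open}

In this section we assume (A) or (B). In both cases $T$ has the small boundary property, and $\mu(Z)=0$ for all $\mu\in\CM$.

\subsection{Towers and envelopes}

\begin{lemma}\label{l.tower}
Let $n_*\ge1$ and $\gamma>0$. There are an open set $U'$ and a bounded, locally constant function $R:U'\to\Z\cap[n_*,\infty)$ with the following properties.
\begin{enumerate}
\item The orbit segments $\{T^j\omega:0\le j<R(\omega)\}$, $\omega\in U'$, are pairwise disjoint.
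\item $T^j\omega\notin Z$ for $\omega\in U'$ and $-n_*\le j\le R(\omega)$.
\item For any open cover of $U'$, there are finitely many disjoint compact sets $C_i\subset U'$, each contained in a member of the cover, such that $R$ has a constant value $R_i$ on $C_i$ and
\[
\mu\Big(\bigcup_i\bigcup_{0\le j<R_i}T^jC_i\Big)>1-\gamma\qquad\text{for all }\mu\in\CM .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set null if it is null for all $\mu\in\CM$. Take a nonempty open set $U$ with null boundary such that $U,TU,\dots,T^{n_*}U$ are disjoint. The first return time $R$ to $U$ is bounded, by minimality. Remove from $U$ the closed null sets $T^j(\partial U\cup Z)$ with $|j|\le n_*+\max R$. On the remaining set $U'$, the function $R$ is locally constant, and (1) and (2) hold.

Cover $U'$ by countably many open sets $O_i\subset U'$ with null boundaries, subordinate to the given cover, on each of which $R$ has a constant value $R_i$. Put $O_i'=O_i\setminus\bigcup_{l<i}\overline{O_l}$. The sets $T^jO_i'$, $0\le j<R_i$, are open and disjoint, and their union $G$ has null complement.

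Write $G$ as an increasing union of open sets $G_l$ with $\overline{G_l}\subset G$. The lower semicontinuous functions $\mu\mapsto\mu(G_l)$ increase to $1$ on the compact set $\CM$. So for some $l$ they exceed $1-\gamma$ everywhere. Take $C_i=\bigcup_jT^{-j}(\overline{G_l}\cap T^jO_i')$. These sets are compact, and only finitely many are nonempty.
\end{proof}

For a family $f_\omega$ of maps of $\R$, write $f^n_\omega=f_{T^{n-1}\omega}\circ\cdots\circ f_\omega$.

\begin{lemma}\label{l.env}
Let $f^-_\omega\le f^+_\omega$ be increasing homeomorphisms of $\R$ that commute with integer translations and depend continuously on $\omega$. Assume that $f^{\pm,n}_\omega(s)-s\to\pm\infty$, uniformly in $(\omega,s)$. Let $D\subset\Omega$ be compact, and let $\sigma\in C(D,\R)$ satisfy
\begin{equation}\label{e.compat}
f^{-,n}_\omega(\sigma(\omega))\le\sigma(T^n\omega)\le f^{+,n}_\omega(\sigma(\omega))\qquad\text{whenever }\omega,T^n\omega\in D,\ n\ge1 .
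\end{equation}
Then for each $\zeta>0$ there is $s\in C(\Omega,\R)$ with $|s-\sigma|<\zeta$ on $D$ and
\begin{equation}\label{e.adm}
f^-_\omega(s(\omega))\le s(T\omega)\le f^+_\omega(s(\omega))\qquad(\omega\in\Omega).
\end{equation}
\end{lemma}

\begin{proof}
For bounded $g:\Omega\to\R$, define
\[
\widehat g(\omega)=\sup_{n\ge0}\max\Big\{f^{-,n}_{T^{-n}\omega}\big(g(T^{-n}\omega)\big),\ \big(f^{+,n}_\omega\big)^{-1}\big(g(T^n\omega)\big)\Big\}.
\]
Both terms tend to $-\infty$ uniformly. So only a bounded range of $n$ matters, and this range depends only on a bound for $\|g\|_\infty$. In particular $\widehat g$ is continuous when $g$ is.

The function $\widehat g$ satisfies \eqref{e.adm}. Indeed, $f^-_\omega$ maps a term of the first kind at $\omega$ to such a term at $T\omega$. Since $f^-_\omega\circ(f^+_\omega)^{-1}\le\mathrm{id}$, it maps a term of the second kind with $n\ge1$ to at most the corresponding term at $T\omega$. This gives the left inequality. The right one follows in the same way by applying $(f^+_\omega)^{-1}$ to the terms at $T\omega$.

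Let $g=\sigma$ on $D$ and $g=-A$ elsewhere. If the constant $A$ is large, then $g$ is upper semicontinuous, and $\widehat g=\sigma$ on $D$ by \eqref{e.compat}. Choose continuous functions $g_l$ decreasing to $g$. Then $\widehat{g_l}$ decreases to $\widehat g$. By Dini's theorem the convergence is uniform on $D$. Take $s=\widehat{g_l}$ for large $l$.
\end{proof}

\subsection{The perturbation}

\begin{prop}\label{p.open}
Let $b\in C(\Omega,\R)$ and $E\in\R$ satisfy:
\begin{itemize}
\item[(a)] for some $\omega_*$ we have $a(\omega_*)>0$, $b(T\omega_*)\ne E$ and $b(T^2\omega_*)\ne E$;
\item[(b)] $\Sigma_{a,b}$ accumulates at $E$ from both sides.
\end{itemize}
For each $\e>0$ there is $\eta>0$ with the following property. If $\ell\in\CL_Z$ and $\sup_\mu|\ell(\mu)-N_\mu(E)|<\eta$, then there is $b'\in C(\Omega,\R)$ with $\|b'-b\|_\infty\le3\e$ such that $E\notin\Sigma_{a,b'}$ and $E$ has label $\ell$.
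\end{prop}

\begin{proof}
Put $t_0=E-b\circ T$. We may assume that $\e<1$ is as small as we like.

\smallskip
\emph{Step 1: constants independent of $\ell$.} By (a), there are a neighborhood $O$ of $\omega_*$ and $M>1$ with the following property, for all small $\e$. Suppose $\omega\in O$ and
\[
m_{j+1}=\tau_j-r_j^2/m_j\qquad(j=0,1),
\]
where $|\tau_j-t_0(T^j\omega)|\le\e$, $r_j>0$, and $a(T^j\omega)\le r_j\le\|a\|_\infty+1$. Then one of $|m_0|,|m_1|,|m_2|$ lies in $[1/M,M]$. Indeed, if $|m_0|$ is large, then $m_1$ is close to $\tau_0$. If $|m_0|$ is small, then $|m_1|$ is large and $m_2$ is close to $\tau_1$. Both $\tau_j$ are bounded and bounded away from $0$.

Fix a continuous $\chi:\R\cup\{\infty\}\to[0,1]$ that equals $1$ for $1/M\le|m|\le M$ and vanishes for $|m|\notin(1/(2M),2M)$. Set
\[
c=\tfrac13\inf_\mu\mu(O)>0 .
\]
Choose $\kappa>0$ so small that $2M(e^\kappa-1)\big(1+(\|a\|_\infty+1)^2\big)\le\e$.

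By (F3), there is a constant $C_1\ge0$ such that
\begin{equation}\label{e.G}
\log\partial_\theta F_{t,a_\delta(\omega)}\le G(\omega):=C_1+2|\log a(\omega)|
\end{equation}
whenever $|t-t_0(\omega)|\le1$ and $0<\delta\le1$. Assume for now that $G$ is integrable; in case (B) it is bounded. Choose $0<\gamma\le\frac14$ such that
\begin{equation}\label{e.gamma}
2\gamma+\int_XG\,d\mu\le\kappa c\qquad\text{whenever }\mu\in\CM\text{ and }\mu(X)\le3\gamma .
\end{equation}
By (b) and Lemma \ref{l.count},
\[
\beta=\min_\mu\min\big\{N_\mu(E+\tfrac\e2)-N_\mu(E),\ N_\mu(E)-N_\mu(E-\tfrac\e2)\big\}>0 .
\]
We take $\eta=\gamma\beta/12$.

\smallskip
\emph{Step 2: steering.} Let $\ell$ be as in the statement, represented by a pair $(\varphi,\psi)$. For functions $t,r$ on $\Omega$, define
\[
f_\omega[t,r](s)=s+F_{t(\omega),r(\omega)}(\theta)-\theta-\psi(\omega),\qquad\theta=\varphi(\omega)+s .
\]
This is a lift of the projective dynamics in the coordinate $s=\theta-\varphi$. For $0<\delta\le\e/4$, put
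\[
f^\pm=f[t_0\pm\e,a_\delta],\qquad f^0=f[t_0,a_\delta].
\]
Replacing $a$ by $a_\delta$ moves eigenvalues by at most $\e/2$. So by Lemma \ref{l.count} we can choose
\[
n_*\ge\max\{1/\gamma,\ 24/(\gamma\beta)\},
\]
independent of $\delta$, such that for all $\omega$ and $s$,
\begin{align}
f^{+,n}_\omega(s)-s\ge\beta n/3,\qquad f^{-,n}_\omega(s)-s&\le-\beta n/3&&(n\ge\gamma n_*),\label{e.drift}\\
|\nu_n(\omega,E)-S_n\psi(\omega)|&\le2\eta n&&(n\ge n_*/2).\label{e.dev}
\end{align}

\smallskip
\emph{Step 3: prescribing the angle.} Apply Lemma \ref{l.tower}. For $\omega\in U'$, let $h=\lfloor(1-\gamma)R(\omega)\rfloor$, so that $h\ge n_*/2$. The map $f[t_0,a]^h_\omega$ is a diffeomorphism commuting with integer translations. So its derivative equals $1$ at some point of $[0,1]$, and remains at most $e$ at that point for nearby $\omega$. We therefore obtain compact sets $C_i$, heights $h_i=\lfloor(1-\gamma)R_i\rfloor$, and constants $s_i\in[0,1]$ with
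\begin{equation}\label{e.der}
\partial_sf[t_0,a]^{h_i}_\omega(s_i)\le e\qquad(\omega\in C_i).
\end{equation}
Set
\[
C=\bigcup_i\bigcup_{0\le j\le h_i}T^jC_i,\qquad C^-=\bigcup_i\bigcup_{0\le j<h_i}T^jC_i .
\]
Then $\mu(C^-)\ge(1-\gamma)(1-\gamma-1/n_*)\ge1-3\gamma$ for all $\mu$.

Now fix $\delta$ so small that:
\begin{itemize}
\item $Z_\delta$ misses $T^jC_i$ for $-n_*\le j\le R_i$;
\item $Z_\delta\cap T^jZ_\delta=\varnothing$ for $1\le j\le n_*$;
\item $\varphi$ is within $\frac18$ of $0$ on $Z_\delta$.
\end{itemize}
In case (B) we take $Z_\delta$ empty. On $D=C\cup Z_\delta$, define
\[
\sigma=0\ \text{ on }Z_\delta,\qquad\sigma(T^j\omega)=f^{0,j}_\omega(s_i)\quad(\omega\in C_i,\ 0\le j\le h_i).
\]
It suffices to verify \eqref{e.compat} for consecutive visits of an orbit to $D$. There are three cases.

Inside a tower, it follows from $f^-\le f^0\le f^+$.

At the top $T^{h_i}C_i$ of a tower, Lemma \ref{l.count}(1) and \eqref{e.dev} give $|\sigma|\le3+\gamma\beta R_i/6$. The next visit comes after $n\ge\gamma R_i$ steps. It is to $Z_\delta$ or to the base of a tower, where $\sigma\in[0,1]$. Since $\beta n/3\ge4+\gamma\beta R_i/6$, \eqref{e.drift} gives \eqref{e.compat}.

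From $Z_\delta$, the next visit comes after at least $n_*$ steps, and again $\sigma\in[0,1]$ there. So \eqref{e.drift} applies.

\smallskip
\emph{Step 4: an invariant section that is almost attracting.} Take $s$ from Lemma \ref{l.env}, with $\zeta<\frac18$ small. Let $\theta=\varphi+s$ and $m=-\cot\pi\theta$. Then $|m|>1$ on $Z_\delta$. By \eqref{e.adm} and (F2), there is a function $t$ with $|t-t_0|\le\e$, continuous on $\{m\ne0\}$, such that
\[
f_\omega[t,a_\delta](s(\omega))=s(T\omega)\qquad(\omega\in\Omega).
\]
On $\{m=0\}$ the value of $t$ is irrelevant, and we take $t=t_0$.

Let $P(\omega)$ be the derivative of $f_\omega[t,a_\delta]$ at $s(\omega)$. By (F2), this derivative is determined by the triple $(\omega,s(\omega),s(T\omega))$. It is a continuous function of that triple, because it is continuous in $(\omega,s,t)$ and $t$ ranges over a compact set. So $P$ is continuous. Moreover, if $\zeta$ is small, then on $C^-$ the function $\log P$ is within $\gamma$ of $\log\partial_sf^0_\omega(\sigma(\omega))$. By \eqref{e.der}, the integral of the latter over $C^-$ is at most $\sum_i\mu(C_i)\le1/n_*\le\gamma$. With \eqref{e.G} and \eqref{e.gamma}, we obtain
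\begin{equation}\label{e.almost}
\int\log P\,d\mu\le\kappa c\qquad(\mu\in\CM).
\end{equation}

\smallskip
\emph{Step 5: making it attracting.} Set $\widetilde m=me^{\kappa\chi(m)}$ and
\[
t'=t+(\widetilde m-m)\circ T+a_\delta^2\Big(\frac1{\widetilde m}-\frac1m\Big)-\frac{a_\delta^2-a^2}{\widetilde m}.
\]
The differences $\widetilde m-m$ and $1/\widetilde m-1/m$ are understood to vanish where $m\in\{0,\infty\}$. The last term vanishes off $Z_\delta$, and $|\widetilde m|>1$ on $Z_\delta$. Hence $t'-t$ is continuous and $|t'-t_0|\le3\e$. By construction,
\[
\widetilde m\circ T=t'-a^2/\widetilde m .
\]
Passing from $m$ to $\widetilde m$ preserves signs and fixes $0$ and $\infty$. It therefore lifts to a continuous change $s\mapsto\widetilde s$ that does not move $\theta$ across $\frac12\Z$. By (F1), the invariance holds also for the lifts:
\[
f_\omega[t',a](\widetilde s(\omega))=\widetilde s(T\omega).
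\]
Let $P'$ be the derivative of $f_\omega[t',a]$ at $\widetilde s(\omega)$. Let $u=(1+\widetilde m^2)/(1+m^2)$, a positive continuous function on $\Omega$. By (F3),
\[
P'=P\cdot\frac{a^2}{a_\delta^2}\cdot e^{-2\kappa\chi(m)}\cdot\frac u{u\circ T}.
\]
Step 1 gives $\chi(m)+\chi(m\circ T)+\chi(m\circ T^2)\ge1$ on $O$, so $\int\chi(m)\,d\mu\ge c$. Together with \eqref{e.almost}, this yields
\begin{equation}\label{e.neg}
\int\log P'\,d\mu\le-\kappa c\qquad(\mu\in\CM).
\end{equation}

If $G$ is not integrable, which can only happen in case (A), we run the same construction with $\gamma=\frac14$ and omit \eqref{e.almost}. Then $P'$ is bounded, and $P'\le2a^2$ on $Z_\delta$ by (F3). So the integral in \eqref{e.neg} is $-\infty$, and \eqref{e.neg} still holds.

\smallskip
\emph{Step 6: the gap.} For a small constant $\zeta'>0$, the positive continuous function $Q=P'+\zeta'$ has $\int\log Q\,d\mu<0$ for all $\mu$. In case (A) this follows from monotone convergence, and in case (B) from $P'>0$. Write $Q_j=\exp S_j\log Q$. Then $Q_n<1$ everywhere for some $n$. The positive continuous function $q=\sum_{j=0}^{n-1}Q_j\circ T^{-j}$ satisfies
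\[
P'q\le Qq=q\circ T-1+Q_n\circ T^{1-n}<q\circ T .
\]
The function $t'$ may be discontinuous where $\widetilde m=0$. We replace it by the continuous functions
\[
t_l=t_0+\min(1,l|\widetilde m|)\,(t'-t_0).
\]
The graph of $\widetilde m$ stays away from the set $\{a=0,\ m=0\}$. So by (F1) and (F2), the value and the derivative of $f_\omega[t_l,a]$ at $\widetilde s(\omega)$ converge uniformly to $\widetilde s(T\omega)$ and $P'(\omega)$ as $l\to\infty$. The second derivatives near $\widetilde s(\omega)$ are uniformly bounded. Fix first a small $\xi>0$ and then a large $l$. Then $f_\omega[t_l,a]$ maps
\[
I(\omega)=[\widetilde s(\omega)-\xi q(\omega),\ \widetilde s(\omega)+\xi q(\omega)]
\]
into the interior of $I(T\omega)$, for every $\omega$.

Define $b'$ by $t_l=E-b'\circ T$, so that $\|b'-b\|_\infty\le3\e$. By compactness, the inclusion persists when $E$ is replaced by any $E'$ in a fixed open interval around $E$, and $a$ by $a_{\delta'}$ with $\delta'>0$ small. By Lemma \ref{l.count}(1), the quantity $\nu_n(\omega,E')-S_n\psi(\omega)$ is then bounded for the pair $(a_{\delta'},b')$. So the integrated density of states of this pair equals $\ell(\mu)$ throughout the interval, and the interval contains no spectrum. Letting $\delta'\to0$, we conclude that $E\notin\Sigma_{a,b'}$ and that $E$ has label $\ell$.
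\end{proof}

\section{The Case with Generic Coefficients}\label{s.generic}

\begin{proof}[Proof of Theorem \ref{t.open}]
Fix $\omega_0$ whose orbit misses $Z$. Call $b$ \emph{nondegenerate} if its values at $T^j\omega_0$, $1\le j\le4$, are distinct. Such $b$ are dense. They satisfy condition (a) of Proposition \ref{p.open} for every $E$, with $\omega_*=\omega_0$ or $\omega_*=T^2\omega_0$.

(1) By Lemma \ref{l.section}, all labels of gaps lie in the countable set $\CL_Z\cap(0,1)$. Fix $\ell$ in this set. The set of $b$ having a gap with label $\ell$ is open, since the spectral projection below a gap is norm continuous in $b$ and its trace is locally constant. To see that the set is dense, let $b$ be nondegenerate and choose $E$ with $N_\mu(E)=\ell$. If $N_\mu$ is constant on one side of $E$, the gap is already open. Otherwise (b) holds, and Proposition \ref{p.open} applies. Baire's theorem gives (1).

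(2) For each open interval $I$ with rational endpoints, the set of $b$ with $I\not\subset\Sigma_{a,b}$ is open. It is dense as well. Indeed, let $b$ be nondegenerate with $I\subset\Sigma_{a,b}$, and let $E\in I$. The function $\mu\mapsto N_\mu(E)$ lies in $\Aff(\CM)$, by Lemma \ref{l.count} and Dini's theorem. So it is approximated by $\CL_Z$, and Proposition \ref{p.open} removes $E$ from the spectrum. Hence $\Sigma_{a,b}$ is nowhere dense for generic $b$. It has no isolated points, being the support of the atomless measure $dN_\mu$.

(3) The group $\CL_Z$ contains $\Z$ and is not dense. So there are $f\in C(\Omega,[0,1])$ and $\gamma>0$ such that $\mu\mapsto\int f\,d\mu$ is at distance more than $3\gamma$ from $\CL_Z$. Apply Lemma \ref{l.tower} with $n_*\ge2/\gamma$, choosing the $C_i$ so that $S_{R_i}f$ varies by less than $1$ on each. Pick integers $0\le k_i\le R_i$ with $|S_{R_i}f-k_i|<2$ on $C_i$, and put
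\[
C^1=\bigcup_i\bigcup_{0\le j<k_i}T^jC_i,\qquad C^0=\bigcup_i\bigcup_{k_i\le j<R_i}T^jC_i .
\]
These are disjoint compact sets. For all $\mu$,
\begin{equation}\label{e.approx}
\mu(C^0\cup C^1)>1-\gamma,\qquad\Big|\mu(C^1)-\int f\,d\mu\Big|\le2\gamma .
\end{equation}
Let $\lambda=2\|a\|_\infty+3$. Choose a continuous $b$ equal to $-\lambda$ on $C^1$ and to $\lambda$ on $C^0$. Suppose $\|b'-b\|_\infty<1$ and $|E|\le1$. By the min-max principle, the integrated density of states of $(a,b')$ satisfies
\[
\mu(C^1)\le N_\mu(E)\le1-\mu(C^0).
\]
So it is within $3\gamma$ of $\int f\,d\mu$ for all $\mu$, and it cannot belong to $\CL_Z$. By Lemma \ref{l.section}, $E\in\Sigma_{a,b'}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.dich}]
On the open set of pairs for which $a$ has no zero, $\CL_Z$ contains $\Z+\alpha_1\Z$, where $\alpha_1$ is the rotation number of the first coordinate. So $\CL_Z$ is dense in $\R$. By the proof of Theorem \ref{t.open}(2), the condition $I\not\subset\Sigma_{a,b}$ is open and dense in this set of pairs, for each $I$.

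Any $a$ with a zero can be approximated by functions taking both signs. Suppose $a$ is positive on one ball and negative on another. For all but finitely many primitive $k$, every level set of $k\cdot\omega$ meets both balls. For each remaining $k$, taking both signs on some level set is an open and dense condition among sign-changing functions. So the hypothesis of Theorem \ref{t.torus}(3) holds on an open dense subset of the sign-changing functions. The same is true for Theorem \ref{t.skew}(3), which involves only $k=(1,0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.schr}]
On a Cantor set, the compact set $C^1$ in \eqref{e.approx} has a clopen neighborhood $X$ disjoint from $C^0$. The choice $\psi=1_X$, $\varphi=0$ shows that $\mu\mapsto\mu(X)$ lies in $\CL_\varnothing$. This function is within $3\gamma$ of $\mu\mapsto\int f\,d\mu$. Since $f\in C(\Omega,[0,1])$ and $\gamma$ are arbitrary, $\CL_\varnothing$ is dense, and Theorem \ref{t.open}(2) applies.

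Furstenberg's example \cite{F} has the form $T(x,y)=(x+\alpha,\,y+p(x))$, with $p$ real analytic of mean zero. Every invariant measure projects to Lebesgue measure in $x$. Write $\varphi=k_1x+k_2y+g$ with $g$ real valued. Then
\[
\psi=k_1\alpha+k_2p+g\circ T-g+j
\]
for some integer $j$, so $\int\psi\,d\mu=k_1\alpha+j$ for every $\mu$. Thus $\CL_\varnothing=\Z+\alpha\Z$ consists of constants. Since $\CM$ has more than one point, $\CL_\varnothing$ is not dense in $\Aff(\CM)$, and Theorem \ref{t.open}(3) applies.
\end{proof}

\end{document}
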